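\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Commutators of trace zero matrices]{A short proof of Stasinski's
theorem on commutators of trace zero matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Stasinski's theorem that, over
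a principal ideal domain and in size at least $3$, each matrix of trace
zero equals $XY-YX$ with $X$ and $Y$ of trace zero and $X$ regular
modulo all maximal ideals. An argument with eigenvectors puts the first
row of the given matrix into a standard form. After that, $X$ and $Y$
are given by formulas which are valid over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a principal ideal domain (PID), possibly a field. Write
$\gl_n(R)$ for the $n\times n$ matrices over $R$, with bracket
$[X,Y]=XY-YX$, and $\fsl_n(R)$ for those of trace zero. That every
element of $\fsl_n(R)$ is a commutator in $\gl_n(R)$ was shown for
fields by Albert and Muckenhoupt \cite{AM}, for $n=2$ by Lissner
\cite{Lissner}, for $R=\Z$ by Laffey and Reams \cite{LR}, and in general
by Stasinski \cite{St16}. For $n\geq3$, the two factors can themselves
be taken in $\fsl_n(R)$. This is due to Thompson \cite{Thompson} for
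fields and to Stasinski \cite[Theorem~5.3]{St18} for all PIDs. The
latter theorem also says that in $A=[X,Y]$ one can make $X$ regular in
$\gl_n$ modulo every maximal ideal, and regular in $\fsl_n$ modulo every
maximal ideal at which $A$ is non-scalar.

The proof in \cite{St18}, which is the only one we know of, begins by
quoting the Laffey--Reams normal form \cite[Theorem~5.6]{St16}. It then
constructs an $X$ with $\tr(X^rA)=0$ for $r=1,\dots,n-1$, and obtains
$Y$ indirectly. The trace criterion of Laffey and Reams gives a solution
over the field of fractions. Denominators are removed in each
localisation of $R$, by two different arguments according to whether or
not $A$ is scalar at the prime in question, and a local-global principle
completes the proof.

In this paper we prove the same theorem, with both regularity
assertions, in two short steps (see Theorem~\ref{thm:main}). The first,
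in Section~\ref{sec:form}, is a direct proof of the part of the normal
form which is needed. As in \cite[Section~5]{St16}, which builds on
\cite{LR}, we minimise the number of prime factors of what will become
the $(1,2)$ entry. The argument in \cite{St16} avoids the primes with
residue field of order two by lifting from $\mathrm{SL}_n(R/I)$, settles
$n=3$ by a series of conjugations, and then deduces the general case.
Instead, we observe that modulo any remaining prime the matrix would be
scalar on two different hyperplanes. This treats all primes and all
$n\geq3$ at once.

The second step, in Section~\ref{sec:XY}, is to write $Y$ down. Our
matrices $X$ are the ones introduced in \cite[Section~3]{St18}, and the
idea of getting a divisibility out of the identity $\tr(Y[X,Y])=0$ is
taken from the local analysis in the proof of \cite[Theorem~5.3]{St18}.
What is new is that, for a suitable first row of $Y$, a recursion
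produces $X$ together with all of $Y$ except for $n-1$ entries of its
first column, and this identity then supplies the missing entries. No
division occurs. Consequently we need no trace criterion, no powers of
$X$, no localisation and no local-global principle, and one formula
covers both scalar and non-scalar $A$.

The two steps are combined in Section~\ref{sec:main}. They use only
textbook linear algebra over fields and PIDs. As in \cite{St16,St18},
a theorem of Hungerford then extends the result to principal ideal
rings.

Finally, we fix some notation. Rings are commutative with identity, and
$1_n$ is the identity matrix. A vector is \emph{primitive} if its
entries generate the unit ideal. The reduction of a matrix $X$ modulo an
ideal $\mfp$ is written $X_{\mfp}$. Following \cite{St18}, for a field
$K$ we call $X\in\fsl_n(K)$ \emph{$\gl_n(K)$-regular} if its centraliser
in $\gl_n(K)$ has dimension $n$, and \emph{$\fsl_n(K)$-regular} if its
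centraliser in $\fsl_n(K)$ has dimension $n-1$. Recall that the first
condition holds whenever $X$ has a cyclic vector.

\section{The form of Laffey and Reams}\label{sec:form}

In this section, $R$ is a PID. The proposition below is essentially the
first assertion of \cite[Theorem~5.6]{St16}. Our proof uses the familiar
fact that, over a field, a matrix acts as a scalar on any subspace whose
non-zero vectors are all eigenvectors.

\begin{prop}\label{prop:form}
Let $n\geq3$ and let $B\in\gl_n(R)$ be non-scalar modulo every maximal
ideal. Then $B$ is $\GL_n(R)$-conjugate to a matrix with first row
$(0,1,0,\dots,0)$.
\end{prop}

\begin{proof}
By a \emph{pair} $(f,v)$ we mean a row $f$ and a column $v$, of length
$n$ over $R$, such that $fv=0$. Its \emph{value} is $fBv$. The values of
the pairs with a given $f$ form an ideal, and those with a given $v$
form an ideal $I(v)$. The latter contains the minors
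$v_i(Bv)_j-v_j(Bv)_i$. These cannot all vanish for every $v$, since $B$
is not scalar over the field of fractions.

Let $\delta$ be a non-zero value with the fewest prime factors, counted
with multiplicity. Then no proper divisor of $\delta$ is a value. Hence,
for every pair $(f,v)$ with value $\delta$,
\begin{equation}\label{eq:minimal}
f\text{ and }v\text{ are primitive, and }\delta\mid fBu
\text{ whenever }fu=0.
\end{equation}
Suppose that a prime $p$ divides $\delta$, and denote reduction modulo
$p$ by a bar.

We claim that, for every pair $(f,v)$ with value $\delta$, the matrix
$\bar B$ acts as a scalar on the hyperplane $\ker\bar f$. Take a line in
this hyperplane. As $f$ is primitive, the line is spanned by some
$\bar u$ with $u\in R^n$ and $fu=0$. By \eqref{eq:minimal}, we have
$fBu=t\delta$ with $t\in R$. Multiplying $u$ by an element prime to $p$,
we can arrange that $t\equiv0$ or $1\pmod p$. Adding a multiple of $pv$
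to $u$, we can then arrange that $t=p$ or $t=1$. Neither operation
changes the line or the condition $fu=0$, and now $p\delta\in I(u)$. A
generator of $I(u)$ prime to $p$ would therefore be a value dividing
$\delta/p$, which is impossible. So $I(u)\subseteq(p)$, and the
vanishing of the minors shows that $\bar u$ is an eigenvector of
$\bar B$. The line was arbitrary, so the claim follows.

Now fix a pair $(f,v)$ with value $\delta$. Since $n\geq3$, there is a
primitive row $g$ with $gv=gBv=0$. For each $t\in R$, the pair
$(f+tg,v)$ has value $\delta$, so $\bar f+\bar t\bar g\neq0$ by
\eqref{eq:minimal}. Thus $\bar f$ and $\bar g$ are linearly independent,
and $\ker\bar f$ and $\ker(\bar f+\bar g)$ are distinct hyperplanes. By
the claim, $\bar B$ acts as a scalar on each of them. The two scalars
agree, because both hyperplanes contain $\bar v\neq0$. Hence $\bar B$ is
scalar, a contradiction.

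So $\delta$ is a unit, and after scaling $f$ we have $fv=0$ and $fBv=1$.
The map $R^n\to R^2$, $u\mapsto(fu,fBu)$, is onto, as it sends $v$ to
$(0,1)$ and $Bv$ to $(1,fB^2v)$. Choose preimages $u_1$ of $(1,0)$ and
$u_2$ of $(0,1)$, and a basis $u_3,\dots,u_n$ of the kernel. Then
$u_1,\dots,u_n$ is a basis of $R^n$ whose first coordinate function is
$f$. In this basis the first row of $B$ is
$(fBu_1,\dots,fBu_n)=(0,1,0,\dots,0)$.
\end{proof}

\section{The matrices $X$ and $Y$}\label{sec:XY}

Let $S$ be any ring, let $n\geq3$, and put $m=n-1$. Write
$e_1,\dots,e_m$ for the standard basis of $S^m$. Given $d\in S$, define
$P\in\gl_m(S)$ by
\[
Pe_1=de_m,\qquad Pe_i=e_{i-1}\quad\text{for }i=2,\dots,m.
\]
The last row of $P$ is $e_m^{\T}P=de_1^{\T}$, and $\tr(P)=0$ because
$m\geq2$. For a column $\bfx=(x_1,\dots,x_m)^{\T}\in S^m$ we put, as in
\cite{St18},
\[
X(\bfx,d)=\begin{pmatrix}0&0\\ \bfx&P\end{pmatrix}\in\fsl_n(S).
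\]

We first solve a commutator equation of size $m$ in every column but the
last. The solution combines two known devices: the usual recursion for
commutators with a shift (see, e.g., \cite[Section~2]{Suwama}), and the
weighted shift $e_i\mapsto ie_{i+1}$, which is used for scalar matrices
in \cite[Lemma~4.1]{St18}.

\begin{lem}\label{lem:Z}
For all $a\in S$ and $C\in\gl_m(S)$, there exist $Z\in\gl_m(S)$ and
$\bfx\in S^m$ such that
\[
[P,Z]-\bfx e_m^{\T}=a1_m+dC.
\]
\end{lem}

\begin{proof}
Define $z_{m-1},\dots,z_0\in S^m$ by $z_{m-1}=0$ and
$z_{i-1}=Pz_i-Ce_i$, and let
\[
Ze_i=iae_{i+1}+dz_i\quad\text{for }i<m,\qquad Ze_m=z_0.
\]
Then $ZPe_i=(i-1)ae_i+dz_{i-1}$ for every $i$, including $i=1$. For
$i<m$ we also have $PZe_i=iae_i+dPz_i$, and so
\[
[P,Z]e_i=ae_i+d(Pz_i-z_{i-1})=(a1_m+dC)e_i.
\]
Thus $[P,Z]-a1_m-dC$ vanishes outside its last column, and we take
$\bfx$ to be that column.
\end{proof}

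\begin{prop}\label{prop:XY}
Let $a,d\in S$, and let $B\in\gl_n(S)$ have first row $(0,1,0,\dots,0)$.
If $A=a1_n+dB$ has trace zero, then
\[
A=[X(\bfx,d),Y]
\]
for some $Y\in\fsl_n(S)$ and some $\bfx\in S^m$ with $x_m=a$.
\end{prop}

\begin{proof}
Let $C$ be the lower right $m\times m$ block of $B$, so that
\[
A=\begin{pmatrix}a&de_1^{\T}\\ \bfb&a1_m+dC\end{pmatrix}
\]
for some $\bfb\in S^m$. Take $Z$ and $\bfx$ from Lemma~\ref{lem:Z}.
Taking traces in that lemma gives $-x_m=\tr(A)-a$, so $x_m=a$. Put
$X=X(\bfx,d)$ and $s=-\tr(Z)$, and for $\bfy\in S^m$ let
\[
Y_{\bfy}=\begin{pmatrix}s&-e_m^{\T}\\ \bfy&Z\end{pmatrix}\in\fsl_n(S).
\]
With $\bfr=(r_1,\dots,r_m)^{\T}=\bfb-s\bfx+Z\bfx$, block multiplication
gives
\begin{equation}\label{eq:block}
[X,Y_{\bfy}]
=\begin{pmatrix}x_m&e_m^{\T}P\\
s\bfx+P\bfy-Z\bfx&[P,Z]-\bfx e_m^{\T}\end{pmatrix}
=A+\begin{pmatrix}0&0\\ P\bfy-\bfr&0\end{pmatrix}.
\end{equation}
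It remains to solve $P\bfy=\bfr$. Set $\bfy=0$ in \eqref{eq:block},
multiply by $Y_0$ and take traces. Since $\tr(Y_0)=0$, we obtain
\[
0=\tr(Y_0[X,Y_0])=\tr(Y_0A)+r_m=d\tr(Y_0B)+r_m.
\]
Therefore $\bfy=(-\tr(Y_0B),r_1,\dots,r_{m-1})^{\T}$ satisfies
$P\bfy=\bfr$, and $[X,Y_{\bfy}]=A$.
\end{proof}

\begin{rem}
As an illustration, take $S=\Z$, $n=3$, $a=1$ and $d=3$. For the matrix
$A$ on the left below, which is scalar modulo $3$, the construction
gives $z_0=(1,-1)^{\T}$, $\bfx=(-1,1)^{\T}$, $\bfr=(5,-3)^{\T}$ and
\[
\begin{pmatrix}1&3&0\\3&-2&0\\0&3&1\end{pmatrix}
=\left[\begin{pmatrix}0&0&0\\-1&0&1\\1&3&0\end{pmatrix},
\begin{pmatrix}1&0&-1\\-1&0&1\\5&1&-1\end{pmatrix}\right].
\]
\end{rem}

The regularity properties of $X(\bfx,d)$ were found in
\cite[Lemma~3.3]{St18}. They can be read off from its kernel and image.

\begin{lem}\label{lem:regular}
Let $S=K$ be a field and let $X=X(\bfx,d)$.
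\begin{enumerate}
\item If $d\neq0$, then $X$ is both $\gl_n(K)$-regular and
$\fsl_n(K)$-regular.
\item If $d=0$ and $x_m\neq0$, then $X$ is $\gl_n(K)$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
If $d\neq0$, then $P$ is invertible, so $K^n$ is the direct sum of the
line $\ker X$ and the image $0\oplus K^m$ of $X$. Any matrix commuting
with $X$ preserves both summands. On the second, $X$ acts as $P$, which
has the cyclic vector $e_m$. So the centraliser of $X$ in $\gl_n(K)$ has
dimension $1+m=n$. It contains the projection onto the first summand,
which has trace $1$, and hence it meets $\fsl_n(K)$ in dimension $n-1$.

If $d=0$ and $x_m\neq0$, then $X$ is nilpotent of rank $n-1$. It
therefore has a single Jordan block, and so has a cyclic vector.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We can now prove \cite[Theorem~5.3]{St18}.

\begin{thm}\label{thm:main}
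Let $R$ be a PID, $n\geq3$ and $A\in\fsl_n(R)$. Then $A=[X,Y]$ for some
$X,Y\in\fsl_n(R)$ such that, for every maximal ideal $\mfp$ of $R$,
\begin{enumerate}
\item $X_{\mfp}$ is $\gl_n(R/\mfp)$-regular, and
\item $X_{\mfp}$ is $\fsl_n(R/\mfp)$-regular if $A_{\mfp}$ is not
scalar.
\end{enumerate}
\end{thm}

\begin{proof}
Write $A=cA'$, where $c\in R$ and the entries of $A'\in\fsl_n(R)$
generate $R$. (If $A=0$, take $c=0$ and let $A'$ be the matrix unit
$E_{12}$.) If $A'=[X,Y]$ then $A=[X,cY]$, and $A'_{\mfp}$ is non-scalar
whenever $A_{\mfp}$ is. We may thus assume that the entries of $A$
generate $R$.

Let $a$ be the $(1,1)$ entry of $A$, and let $d$ be a greatest common
divisor of the entries of $A-a1_n$. Then $(a,d)=R$ and
\[
A=a1_n+dB,
\]
where the entries of $B$ generate $R$ and its $(1,1)$ entry is zero. (If
$d=0$, take $B=E_{12}$.) Such a $B$ is non-scalar modulo every maximal
ideal. The theorem is invariant under $\GL_n(R)$-conjugation, so by
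Proposition~\ref{prop:form} we may assume that $B$ has first row
$(0,1,0,\dots,0)$.

Proposition~\ref{prop:XY} now gives $A=[X,Y]$ with $X=X(\bfx,d)$,
$x_{n-1}=a$ and $Y\in\fsl_n(R)$. No maximal ideal $\mfp$ contains both
$a$ and $d$, and $d\notin\mfp$ if $A_{\mfp}$ is not scalar. Both
regularity assertions therefore follow from Lemma~\ref{lem:regular}.
\end{proof}

The passage to rings with zero divisors is the same as in
\cite[Corollary~6.4]{St16}.

\begin{cor}
Theorem~\ref{thm:main} holds for every principal ideal ring $R$.
\end{cor}

\begin{proof}
By \cite[Theorem~1]{Hungerford}, every principal ideal ring is a finite
direct product of quotients of PIDs. We can work in one factor at a
time, so let $R=D/J$ with $D$ a PID. Lift $A$ to $\gl_n(D)$, and change
one diagonal entry by an element of $J$ to make the trace zero. Apply
Theorem~\ref{thm:main} over $D$ and reduce modulo $J$. The regularity
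assertions are preserved, because the maximal ideals of $R$ correspond
to those of $D$ containing $J$, with the same residue fields.
\end{proof}

\end{document}
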